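\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the LDP for inviscid shell models]
{A short proof of the large deviation principle for inviscid shell models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessaih and Millet proved a large deviation principle, as $\nu\to0$, for GOY and Sabra shell
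models with viscosity $\nu$ and a multiplicative noise of size $\sqrt\nu$. It holds in
$\cC([0,T],V)$, where $V$ carries a norm weaker than its own. We deduce this theorem from
Schilder's theorem and one It\^o estimate, which compares the solution with a finite dimensional
Gaussian process. No stochastic control equation and no change of measure is used. The argument
needs fewer assumptions, and it gives the result for the natural norm of $V$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A shell model represents a turbulent velocity field by one complex amplitude for each scale in a
geometric progression, and couples only neighboring scales. The best known ones are the GOY model,
see K.~Ohkitani and M.~Yamada \cite{OY}, and the Sabra model of V.~S.~L'vov, E.~Podivilov,
A.~Pomyalov, I.~Procaccia and D.~Vandembroucq \cite{LPPPV}. We consider the randomly forced equation
\[
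du^\nu(t)+\big[\nu Au^\nu(t)+B(u^\nu(t))\big]\,dt=\sqrt\nu\,\s_\nu(t,u^\nu(t))\,dW(t),
\qquad u^\nu(0)=\xi ,
\]
in which the viscosity and the noise vanish together. The initial condition lies in
$V=\Dom(A^{1/2})$, and the quadratic term $B$ is assumed to conserve the norm of $V$.

H.~Bessaih and A.~Millet \cite[Theorem 4.2]{BM} proved that $(u^\nu)$ satisfies a large deviation
principle (LDP) for the norms $\sup_t|A^\alpha u(t)|$ with $0\le\alpha\le\frac14$. They used the weak
convergence method of A.~Budhiraja and P.~Dupuis \cite{BD}. The same method was later applied to
inviscid limits of two dimensional fluids, in \cite{BM12} and by F.~Butori and E.~Luongo \cite{BL}.
It has been streamlined by A.~Matoussi, W.~Sabbagh and T.~Zhang \cite{MSZ}; see also E.~Theewis and
M.~Veraar \cite{TV} for a general result at fixed viscosity. In its streamlined form it still rests
on a variational representation of Wiener functionals, and it requires two convergence proofs: one
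for the stochastic equation shifted by random controls, and one for the deterministic equation
under weakly converging controls.

A small factor in front of $A$ also appears in small time asymptotics, studied by T.~Zhang \cite{Zh},
T.~Xu and T.~Zhang \cite{XZ} and T.~Jegaraj \cite{Je}. There the entire drift is small. The paper
\cite{Je} obtains the LDP in the natural state space for Lipschitz coefficients, by means of Girsanov's
theorem, tail bounds for stochastic convolutions and a separate compactness proof.

Our purpose is to give a simpler proof of the theorem of Bessaih and Millet. We go back to the
quasi-continuity scheme of R.~Azencott \cite{Az}; see also P.~Priouret \cite{Pr}. In this scheme one
shows that, when $\sqrt\nu W$ is close to a given Cameron--Martin path, $u^\nu$ is close to the
corresponding inviscid solution $v$ outside an event of probability $e^{-R/\nu}$, with $R$ arbitrarily
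large. Two observations make it short.

First, we freeze the coefficients along $v$ and approximate them in finite dimension. This gives a
Gaussian process $z$ which is a continuous function of $\sqrt\nu W$. While $z$ stays within $\e$ of $v$,
It\^o's formula for a power of order $1/\nu$ of $\e^2+\|u^\nu-z\|^2$ gives the required bound at once.
This test function is classical; we take it from A.~Dembo and O.~Zeitouni \cite[Lemma 5.6.18]{DZ}.
Smoothing the data in order to handle $\nu A$ is also a known device, used for instance in \cite{XZ}.

Second, Azencott's scheme is usually stated with the additional hypothesis that $v$ depends
continuously on the driving path, on sets of bounded energy. This hypothesis follows in a few lines from
the estimate just described and Schilder's lower bound.

Hence one estimate yields the upper bound, the lower bound and the compactness of the level sets.
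Once the solutions have been constructed, we need no moment bounds for them, no control of their time
increments and no weak compactness argument. The proof covers all $\alpha\in[0,\frac12]$, including the
natural value $\alpha=\frac12$ which was not reached in \cite{BM}. It does not use condition (C6) of
that paper, nor H\"older continuity in time. Beyond basic stochastic calculus, we quote two textbook
results: Schilder's theorem, and the existence theorem for monotone equations together with its It\^o
formula.

Section \ref{s2} presents the model and the assumptions. Section \ref{s3} constructs the inviscid and
the viscous solutions. The LDP is stated and proved in Section \ref{s4}. Constants written $C$ may
differ at each occurrence.

\section{Description of the model}\label{s2}

\subsection{The GOY and Sabra nonlinearities}
We follow the notation of \cite{BM}. The space $H$ of square summable complex sequences
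$u=(u_n)_{n\ge1}$ is a real Hilbert space for $(u,v)=\operatorname{Re}\sum_nu_nv_n^*$, with norm $|\cdot|$.
Fix $k_0>0$ and $\mu>1$, and put
\[
k_n=k_0\mu^n,\qquad (Au)_n=k_n^2u_n,\qquad \|u\|_\alpha=|A^\alpha u| .
\]
The space $V=\Dom(A^{1/2})$ has scalar product $(u,v)_V=(A^{1/2}u,A^{1/2}v)$ and norm
$\|\cdot\|=\|\cdot\|_{1/2}$. Let $V_m$ consist of the sequences with $u_n=0$ for $n>m$. The union of the
$V_m$ is dense in $V$, and
\begin{equation}\label{norms}
\|u\|_\alpha\le k_0^{2\alpha-1}\|u\|\quad(u\in V,\ 0\le\alpha\le\tfrac12),\qquad
|Au|\le k_m\|u\|\quad(u\in V_m).
\end{equation}

Let $a,b\in\mathbb R$, and let coordinates of index $0$ or $-1$ be zero. The GOY and Sabra models
correspond respectively to
\begin{align*}
[B(u,v)]_n&=-i\big(ak_{n+1}u_{n+1}^*v_{n+2}^*+bk_nu_{n-1}^*v_{n+1}^*
-ak_{n-1}u_{n-1}^*v_{n-2}^*-bk_{n-1}u_{n-2}^*v_{n-1}^*\big),\\
[B(u,v)]_n&=-i\big(ak_{n+1}u_{n+1}^*v_{n+2}+bk_nu_{n-1}^*v_{n+1}
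+ak_{n-1}u_{n-1}v_{n-2}+bk_{n-1}u_{n-2}v_{n-1}\big).
\end{align*}
Write $B(u)=B(u,u)$. Only indices $j$ with $|j-n|\le2$ occur in these formulas, and for them
$k_n|u_j|\le\mu^2\|u\|$. Hence $\|B(u,v)\|_\alpha+\|B(v,u)\|_\alpha\le C\|u\|\,\|v\|_\alpha$ for
$\alpha\in\{0,\frac12\}$. By bilinearity,
\begin{equation}\label{LipB}
\|B(u)-B(v)\|_\alpha\le C\big(\|u\|+\|v\|\big)\|u-v\|_\alpha,\qquad u,v\in V,\quad\alpha\in\{0,\tfrac12\}.
\end{equation}
In particular $B:V\to V$ is Lipschitz on balls.

As in \cite{BM}, we assume throughout that
\begin{equation}\label{ab}
a(1+\mu^2)+b\mu^2=0 .
\end{equation}
Let $\theta_n=u_n^*u_{n+1}^*u_{n+2}^*$ for the GOY model and $\theta_n=u_n^*u_{n+1}^*u_{n+2}$ for the Sabra
model. For $u\in V$, shifting indices in absolutely convergent series gives
\[
(B(u),u)_V=\big(a+b\mu^2-(a+b)\mu^4\big)\sum_{n\ge1}k_n^2k_{n+1}\operatorname{Im}\theta_n .
\]
The first factor equals $(1-\mu^2)\big(a(1+\mu^2)+b\mu^2\big)$, so that
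\begin{equation}\label{cons}
(B(u),u)_V=0,\qquad u\in V .
\end{equation}

\subsection{The random force}
Fix $T>0$ and a filtered probability space satisfying the usual conditions. Let $W$ be an $H$-valued
Wiener process on it, with trace class covariance $Q$. Let $H_0=Q^{1/2}H$, with norm
$|x|_0=|Q^{-1/2}x|$. We denote by $L_Q$ and $L_Q^V$ the spaces of Hilbert--Schmidt operators from $H_0$ to
$H$ and from $H_0$ to $V$. Their norms are written $|S|_{L_Q}$ and $\|S\|_Q=|A^{1/2}S|_{L_Q}$.

Choose orthonormal eigenvectors $e_j$ for the positive eigenvalues $q_j$ of $Q$. Then $(\sqrt{q_j}\,e_j)$ is
an orthonormal basis of $H_0$, with coordinate maps $x\mapsto q_j^{-1/2}(x,e_j)$. Therefore the operators
\begin{equation}\label{dense}
x\mapsto\sum_{j\le m}(x,e_j)\,y_j,\qquad m\ge1,\quad y_j\in V_m,
\end{equation}
form a dense subspace of $L_Q^V$. Each of them is defined and bounded on all of $H$.

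Given $\xi\in V$, we study the equation
\begin{equation}\label{unu}
du^\nu(t)+\big[\nu Au^\nu(t)+B(u^\nu(t))\big]dt=\sqrt\nu\,\s_\nu(t,u^\nu(t))\,dW(t),\qquad u^\nu(0)=\xi,
\end{equation}
with $\s_\nu=\s+\sqrt\nu\,\bar\s_\nu$, under the following assumption.

\medskip
\noindent\textbf{Condition (S):} {\it The maps $\s:[0,T]\times V\to L_Q^V$ and
$\bar\s_\nu:[0,T]\times\Dom(A)\to L_Q^V$ are measurable in time. There is $K\ge1$ such that, for all $t$,
all $\nu>0$ and all $u,v$ in the respective domains,}
\begin{gather*}
\|\s(t,0)\|_Q+\|\bar\s_\nu(t,0)\|_Q\le K,\\
\|\s(t,u)-\s(t,v)\|_Q\le K\|u-v\|,\qquad \|\bar\s_\nu(t,u)-\bar\s_\nu(t,v)\|_Q\le K|Au-Av| .
\end{gather*}

\begin{remark}\label{C5}
Condition (C5) of \cite{BM} implies (S). It contains the above bounds, as well as H\"older continuity in
time with values in $L_Q$. The latter gives measurability with values in $L_Q^V$, by projecting onto
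$V_m$ and letting $m\to\infty$. Condition (C5) also contains growth bounds in $L_Q$ and, after enlarging $K$,
\begin{equation}\label{LipH}
|\s(t,u)-\s(t,v)|_{L_Q}\le K|u-v|,\qquad|\bar\s_\nu(t,u)-\bar\s_\nu(t,v)|_{L_Q}\le K\|u-v\| .
\end{equation}
We use \eqref{LipH} only in Remark \ref{same}, to identify our solution with that of \cite{BM}.
\end{remark}

\section{Well-posedness of the inviscid and viscous equations}\label{s3}

From now on $\xi\in V$ is fixed, and \eqref{ab} and (S) are in force. For a deterministic
$h\in L^2(0,T;H_0)$, the inviscid equation is
\begin{equation}\label{u0h}
u_h^0(t)=\xi+\int_0^t\big[-B(u_h^0(s))+\s(s,u_h^0(s))h(s)\big]ds .
\end{equation}
We treat it as an ordinary differential equation in $V$, a point of view found in the work of
P.~Constantin, B.~Levant and E.~S.~Titi \cite{CLT}.

\begin{prop}\label{inviscid}
Equation \eqref{u0h} has a unique solution in $\cC([0,T],V)$.
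\end{prop}

\begin{proof}
By \eqref{LipB} and (S), the vector field has norm at most $K|h(t)|_0$ at the origin and Lipschitz constant
at most $Cn+K|h(t)|_0$ on the ball of radius $n$ of $V$. Both bounds are integrable in time. Picard
iteration gives a unique maximal solution $v$, which is global if it is bounded. By \eqref{cons}, for almost
every $t$,
\[
\frac{d}{dt}\big(1+\|v\|^2\big)=2\big(\s(t,v)h,v\big)_V\le3K|h|_0\big(1+\|v\|^2\big),
\]
so $v$ is bounded by Gronwall's lemma.
\end{proof}

A \emph{solution} of \eqref{unu} is an adapted process with paths in
$\cC([0,T],V)\cap L^2(0,T;\Dom(A))$ which satisfies the integrated equation in $H$. We use the Gelfand
triple $\Dom(A)\subset V\subset H$, in which $f\in H$ acts on $u\in\Dom(A)$ by $(f,Au)$. For this triple, the
theory of N.~V.~Krylov and B.~L.~Rozovskii \cite{KR} provides the next two facts; see
\cite[Theorems 4.2.4 and 4.2.5]{PR}, the second being used in its localized form.

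\smallskip
\noindent\emph{Existence.} Let $F:\Dom(A)\to H$ be Lipschitz and let $S:[0,T]\times\Dom(A)\to L_Q^V$ be
measurable. Suppose that there are $c,C>0$ such that, for all $t,u,v$,
\begin{align}
2\big(F(u)-F(v),Au-Av\big)+\|S(t,u)-S(t,v)\|_Q^2&\le C\|u-v\|^2,\label{mon}\\
2\big(F(u),Au\big)+\|S(t,u)\|_Q^2&\le C\big(1+\|u\|^2\big)-c|Au|^2.\label{coer}
\end{align}
Then $du=F(u)\,dt+S(t,u)\,dW$, $u(0)=\xi$, has a solution.

\smallskip
\noindent\emph{It\^o's formula.} Let $dU=F\,dt+S\,dW$ with $U(0)\in V$, where $U,F,S$ are progressively
measurable and a.s.\ square integrable in time, with values in $\Dom(A)$, $H$ and $L_Q^V$ respectively. Then
\begin{equation}\label{Ito}
d\|U\|^2=\big[2(F,AU)+\|S\|_Q^2\big]dt+2(U,S\,dW)_V .
\end{equation}

We also recall that a nonnegative continuous local supermartingale with deterministic initial value is a
supermartingale, by Fatou's lemma. Set
\[
\nu_0=\frac1{6K^2}.
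\]

\begin{prop}\label{viscous}
For $0<\nu\le\nu_0$, equation \eqref{unu} has a unique solution $u^\nu$.
\end{prop}

\begin{proof}
For $n>\|\xi\|$, let $\pi_n$ be the radial projection of $V$ onto its closed ball of radius $n$. By
\eqref{LipB} and \eqref{cons}, $B\circ\pi_n$ is Lipschitz on $V$ and $(B(\pi_nu),u)_V=0$. Condition (S) and
$\nu\le\nu_0$ give
\begin{align*}
\nu\|\s_\nu(t,u)-\s_\nu(t,v)\|_Q^2&\le\|u-v\|^2+\nu|Au-Av|^2,\\
\nu\|\s_\nu(t,u)\|_Q^2&\le1+\|u\|^2+\nu|Au|^2 .
\end{align*}
Thus $F=-\nu A-B\circ\pi_n$ and $S=\sqrt\nu\,\s_\nu$ satisfy \eqref{mon} with some constant $C_n$, and
\eqref{coer} with $C=1$ and $c=\nu$. Let $u^{(n)}$ solve this truncated equation, and let
$\tau_n=\inf\{t:\|u^{(n)}(t)\|\ge n\}\wedge T$. By \eqref{Ito} and \eqref{coer}, the process
$e^{-t}(1+\|u^{(n)}(t)\|^2)$ is a supermartingale. Hence
\[
\PP(\tau_n<T)\le e^T\big(1+\|\xi\|^2\big)n^{-2}.
\]

If $u$ and $u'$ solve the $n$th truncated equation up to a stopping time, then by \eqref{Ito} and \eqref{mon}
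the process $e^{-C_nt}\|u(t)-u'(t)\|^2$, stopped at that time, is a nonnegative supermartingale starting
from $0$. It therefore vanishes. As $n$ is arbitrary, this proves uniqueness for \eqref{unu}. It also shows
that $u^{(n+1)}=u^{(n)}$ on $[0,\tau_n]$. So $\tau_n$ increases and a.s.\ equals $T$ for large $n$, and setting
$u^\nu=u^{(n)}$ on $[0,\tau_n]$ defines a solution.
\end{proof}

\begin{remark}\label{same}
In \cite{BM}, equation \eqref{unu} is understood in the dual $V'$, for processes with paths in
$\cC([0,T],H)\cap L^2(0,T;V)$; note that \eqref{LipH} extends $\bar\s_\nu(t,\cdot)$ to $V$. Under
\eqref{LipH} and for $\nu\le\nu_0$, any such solution $u'$ equals $u^\nu$. Indeed, let $w=u'-u^\nu$. By It\^o's
formula in the triple $V\subset H\subset V'$, \eqref{LipB} and \eqref{LipH}, the drift of $|w|^2$ is at most
\[
-2\nu\|w\|^2+C\big(\|u'\|+\|u^\nu\|\big)|w|^2+|w|^2+\nu\|w\|^2\le\rho\,|w|^2,
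\]
where $\rho=1+C(\|u'\|+\|u^\nu\|)$ is a.s.\ integrable. Hence $\exp(-\int_0^t\rho\,ds)\,|w(t)|^2$ is a
nonnegative supermartingale starting from $0$, and $w=0$.
\end{remark}

\section{Large deviations}\label{s4}

We use the convention $\inf\emptyset=+\infty$.

\begin{defn}
Random variables $X^\nu$ in a metric space satisfy the LDP with good rate function $I$, taking values in
$[0,\infty]$, if the sets $\{I\le M\}$, $M<\infty$, are compact and
\begin{align*}
\limsup_{\nu\to0}\nu\log\PP(X^\nu\in\Gamma)&\le-\inf_\Gamma I\quad\text{for every closed set }\Gamma,\\
\liminf_{\nu\to0}\nu\log\PP(X^\nu\in\Gamma)&\ge-\inf_\Gamma I\quad\text{for every open set }\Gamma.
\end{align*}
\end{defn}

Let $\cE=\cC([0,T],H)$ and $\cX=\cC([0,T],V)$ carry their natural norms; thus
$\|u\|_\cX=\sup_{t\le T}\|u(t)\|$. If $g=\int_0^\cdot h(s)\,ds$ with $h\in L^2(0,T;H_0)$, set
\[
J(g)=\frac12\int_0^T|h(s)|_0^2\,ds,\qquad\cG(g)=u_h^0\in\cX ,
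\]
and set $J(g)=\infty$ for all other $g\in\cE$. \emph{Schilder's theorem} states that $\sqrt\nu W$ satisfies
the LDP in $\cE$ with good rate function $J$. It is the LDP for Gaussian measures \cite[Theorem 12.7]{DPZ},
applied to the law of $W$.

Here is the main result. By Remarks \ref{C5} and \ref{same}, it contains \cite[Theorem 4.2]{BM}.

\begin{theorem}\label{main}
Assume \eqref{ab} and Condition {\rm(S)}, and let $\xi\in V$ and $\alpha\in[0,\frac12]$. As $\nu\to0$, the
solutions $u^\nu$ of \eqref{unu} satisfy the LDP in $\cC([0,T],V)$, normed by $\sup_{t\le T}\|u(t)\|_\alpha$,
with good rate function
\begin{equation}\label{rate}
I(u)=\inf\Big\{\frac12\int_0^T|h(s)|_0^2\,ds\;:\;h\in L^2(0,T;H_0),\ u=u_h^0\Big\}.
\end{equation}
\end{theorem}

The proof rests on the following estimate of Azencott's type.

\begin{prop}\label{key}
Let $J(g)<\infty$ and $\delta,R>0$. There is an open neighborhood $O=O(g,\delta,R)$ of $g$ in $\cE$ such
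that, for all sufficiently small $\nu$,
\begin{equation}\label{quasi}
\PP\big(\sqrt\nu W\in O,\ \|u^\nu-\cG(g)\|_\cX\ge\delta\big)\le e^{-R/\nu}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\delta\le1$. Write $g=\int_0^\cdot h(s)\,ds$, $v=u_h^0$, $u=u^\nu$ and $N=1+\|v\|_\cX$. Let
$\e\in(0,\delta/2)$; its value is fixed at the end. In this proof the constants $C$ and $C_1$ depend only on
$B$, $K$ and $N$. In particular they do not depend on $\e$, on $\nu$, or on the integer $m$ below.

\smallskip
\noindent\textbf{Step 1: The neighborhood.}
We have $\xi\in V$, $B(v)\in L^2(0,T;V)$ and $\s(\cdot,v)\in L^2(0,T;L_Q^V)$. By density we can choose an
integer $m$, a vector $\xi'\in V_m$, a function $f\in L^2(0,T;V_m)$ and a step function
$\Psi=\sum_{l}\Psi_l1_{(t_l,t_{l+1}]}$, whose finitely many values have the form \eqref{dense}, such that
\begin{equation}\label{approx}
\|\xi-\xi'\|^2+\int_0^Tr(t)\,dt<\frac{\e^2}{1+T+2J(g)},
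\end{equation}
where
\[
r(t)=\|B(v(t))-f(t)\|^2+\|\s(t,v(t))-\Psi(t)\|_Q^2 .
\]
Define a continuous map $Z:\cE\to\cX$ by
\[
Z(w)(t)=\xi'-\int_0^tf(s)\,ds+\sum_l\Psi_l\big(w(t\wedge t_{l+1})-w(t\wedge t_l)\big).
\]
By \eqref{u0h},
\[
Z(g)(t)-v(t)=\xi'-\xi+\int_0^t\big[B(v)-f\big]ds+\int_0^t\big[\Psi-\s(s,v)\big]h\,ds .
\]
The Cauchy--Schwarz inequality and \eqref{approx} give $\|Z(g)-v\|_\cX<\e$. Hence
\[
O=\{w\in\cE:\|Z(w)-v\|_\cX<\e\}
\]
is an open neighborhood of $g$. It does not depend on $\nu$.

\smallskip
\noindent\textbf{Step 2: The It\^o estimate.}
Let $\nu\le\nu_0$ be so small that $\sqrt\nu\,(1+k_mN)\le\e$. The process $z=Z(\sqrt\nu W)$ is adapted, takes
values in $V_m$, and satisfies $dz=-f\,dt+\sqrt\nu\,\Psi\,dW$. Thus $U=u-z$ satisfies
\[
dU=\big[-\nu Au-B(u)+f\big]dt+\sqrt\nu\,\Phi\,dW,\qquad\Phi=\s(t,u)-\Psi+\sqrt\nu\,\bar\s_\nu(t,u).
\]
Set $Y=\e^2+\|U\|^2$ and
\[
\tau=\inf\big\{t:\|u(t)-v(t)\|\ge\delta\ \text{ or }\ \|z(t)-v(t)\|\ge\e\big\}\wedge T .
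\]
On $[0,\tau]$ the norms $\|u\|$, $\|v\|$, $\|z\|$ are at most $N$. Using \eqref{norms}, we have there
\[
\|u-v\|\le\|U\|+\e,\qquad\sqrt\nu\,\big(1+|Az|\big)\le\e .
\]
Together with \eqref{LipB} and (S), this gives, almost everywhere on $[0,\tau]$,
\begin{align}
-2\nu(Au,AU)&\le-\nu|AU|^2+\nu|Az|^2\le-\nu|AU|^2+Y,\label{e1}\\
-2\big(B(u)-f,U\big)_V&\le2\big(C\|u-v\|+\sqrt r\big)\|U\|\le C(Y+r),\label{e2}\\
\|\Phi\|_Q^2&\le\big(K\|u-v\|+\sqrt r+K\sqrt\nu\,(1+|Az|+|AU|)\big)^2\notag\\
&\le\big(K(\|U\|+2\e)+\sqrt r+K\sqrt\nu\,|AU|\big)^2\le3K^2\big(5Y+r+\nu|AU|^2\big).\label{e3}
\end{align}
By \eqref{Ito}, \eqref{e1} and \eqref{e2}, the drift of $Y$ on $[0,\tau]$ is at most
$C(Y+r)-\nu|AU|^2+\nu\|\Phi\|_Q^2$. Its quadratic variation satisfies
$d\langle Y\rangle\le4\nu Y\|\Phi\|_Q^2\,dt$.

Now let $p=\nu_0/\nu\ge1$. Since $Y\ge\e^2$, the real It\^o formula applies to $Y^p$, and the drift of $Y^p$ on
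$[0,\tau]$ is at most
\[
pY^{p-1}\Big[C(Y+r)-\nu|AU|^2+(2p-1)\nu\|\Phi\|_Q^2\Big].
\]
We have $(2p-1)\nu\le2\nu_0=1/(3K^2)$, so when \eqref{e3} is inserted the terms in $|AU|^2$ cancel. The drift
is therefore at most
\[
C_1\,pY^{p-1}(Y+r)\le C_1\,p\,\big(1+\e^{-2}r\big)Y^p .
\]
It follows that
\[
Y(t\wedge\tau)^p\exp\Big(-C_1p\int_0^{t\wedge\tau}\big(1+\e^{-2}r(s)\big)ds\Big)
\]
is a nonnegative local supermartingale, hence a supermartingale. By \eqref{approx}, $Y(0)\le2\e^2$ and
$\int_0^Tr\,dt\le\e^2$. Thus
\begin{equation}\label{moment}
\EE\big[Y(\tau)^p\big]\le\big(2\e^2e^{C_1(T+1)}\big)^p .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The choice of $\e$.}
On the event in \eqref{quasi}, $\|z-v\|<\e$ on all of $[0,T]$. Hence $\|u(\tau)-v(\tau)\|=\delta$, and so
$\|U(\tau)\|\ge\delta-\e\ge\delta/2$. By Markov's inequality and \eqref{moment}, this event has probability at
most
\[
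\big(8\,\e^2\delta^{-2}e^{C_1(T+1)}\big)^{\nu_0/\nu}.
\]
Since $C_1$ does not depend on $\e$, we may choose $\e$ from the outset so that
$8\e^2\delta^{-2}e^{C_1(T+1)}\le e^{-R/\nu_0}$. This proves \eqref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $\alpha=\frac12$. Indeed, by \eqref{norms}, a set which is open (or closed) for a smaller
$\alpha$ is open (or closed) in $\cX$, and a compact subset of $\cX$ is compact for the weaker norm. Note that
$I(u)=\inf\{J(g):J(g)<\infty,\ \cG(g)=u\}$. Steps 1 and 2 below are Azencott's transfer argument.

\smallskip
\noindent\textbf{Step 1: Lower bound.}
Let $J(g)<\infty$, let $\delta>0$, and let $O'\subset\cE$ be any open set containing $g$. Take $R>J(g)$ and
$O=O(g,\delta,R)$. For small $\nu$, \eqref{quasi} gives
\[
\PP\big(\sqrt\nu W\in O',\ \|u^\nu-\cG(g)\|_\cX<\delta\big)\ge\PP\big(\sqrt\nu W\in O\cap O'\big)-e^{-R/\nu}.
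\]
By Schilder's lower bound and $R>J(g)$,
\begin{equation}\label{lower}
\liminf_{\nu\to0}\nu\log\PP\big(\sqrt\nu W\in O',\ \|u^\nu-\cG(g)\|_\cX<\delta\big)\ge-J(g).
\end{equation}
If $\Gamma\subset\cX$ is open and $\cG(g)\in\Gamma$, take $O'=\cE$ and $\delta$ small. This gives
$\liminf_{\nu\to0}\nu\log\PP(u^\nu\in\Gamma)\ge-J(g)$, and the lower bound follows by optimizing over $g$.

\smallskip
\noindent\textbf{Step 2: Upper bound.}
Let $\Gamma\subset\cX$ be closed and nonempty. We may suppose that $\inf_\Gamma I>0$; let $0<R<\inf_\Gamma I$.
If $J(g)\le R$, then $\cG(g)\notin\Gamma$, so the distance $\delta_g$ from $\cG(g)$ to $\Gamma$ is positive.
Cover the compact set $\{J\le R\}$ by finitely many of the sets $O(g,\delta_g,R)$, say $n$ of them, and call
their union $O$. For small $\nu$, \eqref{quasi} gives
\[
\PP(u^\nu\in\Gamma)\le\PP\big(\sqrt\nu W\notin O\big)+n\,e^{-R/\nu}.
\]
Since $J>R$ on the closed set $\cE\setminus O$, Schilder's upper bound yields
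$\limsup_{\nu\to0}\nu\log\PP(u^\nu\in\Gamma)\le-R$. Now let $R$ increase to $\inf_\Gamma I$.

\smallskip
\noindent\textbf{Step 3: Level sets.}
We claim that the restriction of $\cG$ to $\{J\le M\}$ is continuous for each $M<\infty$. Let $J(g)\le M$,
$\delta>0$ and $O=O(g,\delta,M+1)$, and let $g'\in O$ satisfy $J(g')\le M$. By \eqref{lower} for $g'$ and
\eqref{quasi} for $g$, we have for small $\nu$
\[
\PP\big(\sqrt\nu W\in O,\ \|u^\nu-\cG(g')\|_\cX<\delta\big)>e^{-(M+1)/\nu}
\ge\PP\big(\sqrt\nu W\in O,\ \|u^\nu-\cG(g)\|_\cX\ge\delta\big).
\]
Some $\omega$ therefore belongs to the first event and not to the second. The path $u^\nu(\omega)$ is within
$\delta$ of both $\cG(g)$ and $\cG(g')$, so $\|\cG(g)-\cG(g')\|_\cX<2\delta$. This proves the claim.

Consequently every set $\cG(\{J\le M\})$ is compact, and so is
\[
\{I\le M\}=\bigcap_{M'>M}\cG\big(\{J\le M'\}\big).\qedhere
\]
\end{proof}

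\end{document}
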